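# ZIPF'S LAW WITHOUT GIBRAT'S LAW: A SOLVABLE MODEL OF COMPANY ASSETS AND INCOMES

Claude

*Autonomous unpublished manuscript*

The scaling laws of company assets and incomes are derived within one theory. We first prove that the lattice model once proposed for Zipf's law of income does not give that law on a large lattice. We then treat an arbitrary steady economy whose growth rates shrink as a power of size, and prove two general properties: (1) the exponents of incomes, assets and failures obey two scaling relations; (2) if expected growth just pays for the risk of failure, incomes follow Zipf's law with an explicit amplitude, although Gibrat's law is violated. Finally we give a model whose steady state is found in closed form. It yields Zipf's law, the nonlinear relation of income to asset, the size dependence of fluctuations and the tent shape of growth rates. It also has the three properties of volatility on which granular models are known to fail.

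## 1 Introduction

The statistical study of companies grew out of two old observations, Pareto's power law and Gibrat's rule that relative growth does not depend on size [1]. The databases of the 1990s supported the first and contradicted the second. Growth fluctuations were found to decay as a small power of size [2], and yet incomes were found to obey Zipf's law [3]. In 2000 Takayasu et al. [4] collected these relations, simulated a lattice model for Zipf's law alone, and asked for a model covering assets and incomes together.

The relations have since been explained in separate groups. Zipf's law follows from Gibrat's rule with a lower barrier, additive noise or resetting [5–7]. Malevergne, Saichev and Sornette [8] showed, again under Gibrat's rule, that it expresses a balance between growth, failure and entry. Size-dependent rates have been solved for one-dimensional diffusions [5, 9] and for one-way growth with resetting [10]. Tent-shaped growth rates or their size dependence have been obtained from internal structure [11–14] and from competition [15, 16].

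The leading analytical account of the size dependence is the granular model, in which a company consists of units with power law sizes [17, 18]. In 2024 Moran, Secchi and Bouchaud [19] showed that it conflicts with data in three ways, and concluded that the mechanism of company growth is still not understood. We know of no earlier model from which the relations of [4] and these three findings have been derived together.

In the next chapter we list the empirical laws and examine the lattice model. In the 3rd chapter we derive Zipf's law without assuming any particular dynamics. In the 4th chapter we introduce and solve our model. The 5th chapter compares it with earlier theories and states its limits. All results are analytical.

## 2 Empirical laws and the lattice model

Let $A(t)$ be the asset of a company in year $t$ and $I(t)$ its income. After tax, about half of the income is retained:

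$$A(t+1)=A(t)+I(t)/2. \tag{1}$$

The growth rate $R=\log[A(t+1)/A(t)]$ has approximately the tent-shaped density

$$p(R|A)=\frac{1}{\sqrt2\,\sigma(A)}\exp\left(-\frac{\sqrt2\,|R-\langle R|A\rangle|}{\sigma(A)}\right), \tag{2}$$

where $\langle\cdots\rangle$ denotes an average. The width and the mean income scale as

$$\sigma(A)\propto A^{-\theta},\qquad \langle I|A\rangle\propto A^{\delta},\qquad \delta=1-\theta\approx0.85, \tag{3}$$

and incomes follow Zipf's law,

$$P(I>x)\propto x^{-1}. \tag{4}$$

These are the relations listed in [4].

Later studies added to the list. Debts of bankrupt companies are consistent with Zipf's law [20]. The joint distribution of two successive incomes is symmetric, and their ratio does not depend on the first income when that is large [21]. The tent has power law wings [13]. Lastly, the three findings of [19] concern the volatility of individual companies:

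- (a) After rescaling by its mean at a given size, it has a size-independent distribution close to an inverse gamma law. The tail is much thinner than granular models allow.
- (b) Its first four moments decay as powers of size, and the higher moments do not share one exponent.
- (c) Growth rates divided by it remain non-Gaussian even for large companies.

In the lattice model of [4] every site of the first line belongs to a different company. Each site of line $j+1$ goes to a company present on line $j$, with probability proportional to the number of sites it holds on lines $1,\dots,j$. A company that obtains no site on a line stops for ever. Its income is its total number of sites.

Fix the number of lines and let the width tend to infinity. By induction on $j$, the total weight divided by the width obeys the law of large numbers and the multinomial counts become independent Poisson variables. A given company therefore starts from $S_1=1$ and, while active, gains a Poisson number of sites with mean $S_j/u_j$, where $u_j=\langle S_j\mathbf 1\{\text{active on line }j\}\rangle\ge1$. Let $S$ be its total as the number of lines tends to infinity. *Then*

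$$\langle S^{\epsilon}\rangle=\infty\quad\text{for every }\epsilon>0 . \tag{5}$$

To prove this, let $\tilde S_j$ follow the same recursion, with the same $u_j$, but without stopping. Put $D_j=\prod_{i<j}(1+1/u_i)$. Then $W_j=\tilde S_j/D_j$ is a martingale with $W_1=1$. The conditional variance of its next step is

$$W_j(D_{j+1}-D_j)/D_{j+1}^2\le W_j(1/D_j-1/D_{j+1}).$$

Summing gives $\langle W_j^2\rangle\le2$ and $\mathrm{Var}(W_j|W_2)\le W_2$.

Suppose that $\langle S^\epsilon\rangle<\infty$. A company active on line $j$ has $S\ge j$, so the Cauchy–Schwarz inequality gives

$$u_j/D_j\le[2P(S\ge j)]^{1/2}\le Cj^{-\epsilon/2}.$$

Condition on $W_2=L$, where $L$ is a large possible value. By Kolmogorov's inequality, $W_j$ ever falls below $L/2$ with probability at most $4/L$. The probability that some step with $W_j\ge L/2$ gains no site is at most $\sum_j\exp(-Lj^{\epsilon/2}/2C)$. For large $L$ these two bounds sum to less than 1. Hence $S=\infty$ with positive probability, which is a contradiction.

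Thus, for the rules as printed in [4], no bound $P(S>x)\le Cx^{-\epsilon}$ holds uniformly in the lattice size. A cumulative slope of $-1$ seen in a finite simulation cannot be their limiting law, and another mechanism is needed.

## 3 Growth and failure; a fair game view

Equation (3) spoils the usual derivation of Zipf's law. For example, a driftless diffusion with noise $A^{\delta}$ above a reflecting barrier has steady density proportional to $A^{-2\delta}$. The scale of income, $A^\delta$, then has the exponent $(1-2\theta)/\delta\approx0.82$. We show that the exponent 1 is restored, for every $0<\theta<1$, when growth is balanced by failure.

Consider an economy observed at yearly closings. A company with asset $a$ has asset $A'$ one year later, and $A'=0$ means failure. Put $r=A'/a-1$ if it survives and $r=0$ if it fails, so that the reported income is $I=2ar$. Define the mean growth and the failure probability by

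$$g(a)=\langle r|a\rangle,\qquad h(a)=P(A'=0|a).$$

Let $\rho(da)$ be the mean number of companies with asset in $da$, and $\nu(da)$ the yearly number of newcomers at their first closing. The yearly number of failures is $F(da)=h(a)\rho(da)$. The economy is steady if, for every bounded $f$ with $f(0)=0$,

$$\int f\,d\nu+\int\langle f(A')-f(a)|a\rangle\,\rho(da)=0. \tag{6}$$

This says only that next year's mean census equals this year's. Companies may interact and may have memory.

We assume that $\rho$ is finite with unbounded support, that $0<\int a^2d\nu<\infty$, and that $\int_{a\le L}\langle A'^2|a\rangle\,d\rho<\infty$ for every $L$. In place of Eq.(3) we assume only that, for $a$ above some $a_0$,

$$g(a)\ge c\,a^{-\theta},\qquad \langle r^2|a\rangle\le C a^{-2\theta}. \tag{7}$$

Here and below $c$ and $C$ are positive constants, $x_\pm=\max(\pm x,0)$, and $\sim$ means that the ratio tends to 1. The tail exponent of a distribution is the supremum of the orders of its finite moments. We write $\zeta_A$, $\zeta_F$ and $\zeta_I$ for the exponents of $\rho$, of $F$ and of the positive incomes.

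The first result connects these exponents. *If $\zeta_I<2$, then*

$$\zeta_A=\delta\zeta_I,\qquad \zeta_F-1=\delta(\zeta_I-1),\qquad \liminf_{a\to\infty}\frac hg\le\zeta_F\le\limsup_{a\to\infty}\frac hg . \tag{8}$$

So incomes have Zipf's exponent exactly when the assets of failing companies have it. If $h/g$ has a limit, Zipf's law forces that limit to be 1. The condition $h=g$ is the same as $\langle A'|a\rangle=a$, and we call such an economy *fair*.

The second result is a sharp converse. Let $E=\int a\,d\nu$ be the yearly inflow of new capital, and $Z_\pm(x)$ the number of companies with $\pm I>x$. *In a fair economy*

$$F(a>x)\sim E/x. \tag{9}$$

*If, in addition, the distribution of $a^\theta r$ at given $a$ converges to that of a variable $V$, then*

$$\rho(a>x)\sim\frac{E}{\delta\langle V\rangle}\,x^{-\delta},\qquad Z_\pm(x)\sim\frac{C_\pm}{x},\qquad C_\pm=\frac{2E\langle V_\pm\rangle}{\delta\langle V\rangle}. \tag{10}$$

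In particular $C_+-C_-=2E/\delta$, whatever the shape of the growth distribution.

Both proofs start from the identity

$$\langle f(A')-f(a)|a\rangle=af'(a)g(a)-f(a)h(a)+\varepsilon_f(a), \tag{11}$$

where $\varepsilon_f(a)=\langle f(a+ar)-f(a)-af'(a)r\,|a\rangle$. Write $M(p)=\int_{a>1}a^p\,d\rho$.

For $0<p\le2$ take $f_L(a)=[aL/(a+L)]^p$. Both $f_L$ and $af_L'=pf_L\,L/(a+L)$ increase with $L$, and $a^2|f_L''|\le Ca^p$. We use Taylor's formula for $|r|\le1/2$ and bound the three terms of $\varepsilon_f$ separately for $|r|>1/2$. This gives $|\varepsilon_{f_L}(a)|\le Ca^p\langle r^2|a\rangle$ uniformly in $L$. The contributions to Eq.(6) from $\nu$ and from $a\le a_0$ are bounded in $L$. Therefore, whenever $M(p-2\theta)<\infty$,

$$\int_{a>a_0}f_L(a)\left[h(a)-p\,g(a)\frac{L}{a+L}\right]\rho(da)\quad\text{stays bounded as }L\to\infty . \tag{12}$$

We now prove Eq.(8). By Eq.(7) and Hölder's inequality, $\langle r_+^p|a\rangle$ lies between two positive multiples of $a^{-\theta p}$ for $0<p\le2$. The $p$-th moment of positive income is thus finite exactly when $M(\delta p)$ is, and $\zeta_A=\delta\zeta_I$.

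Put $\zeta=\zeta_A+\theta$, which is less than 2. Equation (12) applies for $0<p<\min(\zeta+\theta,2)$. For such $p$, monotone convergence shows that $\int a^pdF$ is finite exactly when $M(p-\theta)$ is. Hence $\zeta_F=\zeta$, which is the second relation.

If $\liminf h/g>\zeta$, choose $p$ slightly above $\zeta$. The bracket in Eq.(12) then exceeds a positive multiple of $g$ for large $a$. This gives $M(p-\theta)<\infty$, contrary to $p-\theta>\zeta_A$.

If $\limsup h/g<\zeta$, choose $p$ between these two numbers and take $f(a)=(a^p-b^p)_+$ with $b$ large. For $a\le b$ the mean change of $f$ is nonnegative. For $a>b$ it is at least

$$\langle A'^p-a^p|a\rangle=a^p\,[\,pg-h+O(a^{-2\theta})\,]>0 .$$

Moreover $\langle|f(A')-f(a)|\,|a\rangle\le Ca^{p-\theta}$ for large $a$, which is integrable. Applying Eq.(6) to $\min(f,L)$ and letting $L\to\infty$, we find that it holds for $f$ itself. Its left side is strictly positive, a contradiction. This completes the proof of Eq.(8).

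We turn to Eq.(9) and put $h=g$. For $0<p<1$ the bracket in Eq.(12) is at least $(1-p)g$, so $M(p-2\theta)<\infty$ implies $M(p-\theta)<\infty$. Starting from $M(0)<\infty$ and iterating, we obtain $M(p)<\infty$ for all $p<\delta$. In particular $M(1-2\theta)<\infty$.

Let $\psi$ be smooth, zero near the origin and constant for large arguments, and put

$$\phi(u)=u\int_u^\infty\psi(s)s^{-2}ds .$$

Then $\phi$ is linear near the origin and constant for large $u$, and $\phi-u\phi'=\psi$. For $f(a)=L\phi(a/L)$, Eqs.(6) and (11) give

$$L\int\psi(a/L)\,F(da)=\int f\,d\nu+\int\varepsilon_f\,d\rho . \tag{13}$$

We have $|f'|\le C$ and $|f''(a)|\le C\min(1/a,1/L)$. The same estimate as before yields $|\varepsilon_f|\le C\min(a,a^2/L)\langle r^2|a\rangle$. Since $M(1-2\theta)<\infty$, the last integral tends to 0 by dominated convergence. The first integral on the right tends to $E\phi'(0)=E\int_0^\infty\psi(s)s^{-2}ds$. Approximating the unit step at $s=1$ from above and below by such $\psi$ proves Eq.(9).

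For Eq.(10), the second moment bound in Eq.(7) gives $a^\theta g(a)\to\langle V\rangle>0$. As $d\rho=dF/g$ for large $a$, integration by parts turns Eq.(9) into the stated tail of $\rho$. Hence $U=a^\delta$ has the tail $K/U$, with $K=E/(\delta\langle V\rangle)$, and the income is $I=2U\cdot a^\theta r$.

We split the companies at $U=\eta x$, as in Breiman's argument for products [22]. By Chebyshev's inequality, those with $U\le\eta x$ contribute at most $C\eta+o(1)$ to $xZ_\pm(x)$. For the others, the distribution of $U/x$ multiplied by $x$ converges to $K\,du/u^2$ on $(\eta,\infty)$, and the conditional law of $a^\theta r$ converges uniformly to that of $V$. Their contribution tends to

$$K\int_\eta^\infty P(\pm2uV>1)\,\frac{du}{u^2}=K\langle\min(2V_\pm,1/\eta)\rangle .$$

Letting $\eta\to0$ completes the proof.

## 4 A solvable model of asset and income

So far the scaling of growth rates has been an assumption. We now derive it from four rules, none of which contains a fractional power of size. Every year $J$ companies are founded with asset $A=1$ and $N=k$ divisions. The asset is always shared equally among the divisions. Each company evolves independently in its own business time $\tau$, which counts the deals it has made.

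*Deals.* The management makes one deal at a time, and each deal involves the asset of one division:

$$dA=\frac AN\,(m\,d\tau+\sqrt v\,dB), \tag{14}$$

where $B$ is a standard Brownian motion.

*Splitting.* Let $\bar A$ be the largest asset reached so far. When it increases by $d\bar A$, each division splits in two with probability $\theta\,d\bar A/\bar A$. That is, as a function of $y=\log\bar A$, the number $N$ is a Yule process with birth rate $\theta N$.

*Failure.* The company loses everything at rate $m/N$ per unit business time. This is the rate that makes its deals fair.

*Competition.* The amounts $T$ of business time obtained in successive years are independent exponential variables of mean 1. We take this rule from Bottazzi and Secchi [15]. It is the limiting share when many opportunities are handed out one by one, with preference for companies that have already won some that year.

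We take $m,v>0$ and

$$0<\theta<1,\qquad k>1,\qquad \beta\equiv2m/k+v/k^2<1. \tag{15}$$

The last condition guarantees a finite variance for a new company's first year. Nothing below requires $k$ to be an integer. We put

$$\mu=k+1,\qquad \lambda=2m/v,\qquad \ell_\pm=\tfrac12\left(\sqrt{m^2+2v}\pm m\right),$$

and write $b_j(k,q)=\frac{\Gamma(k+j)}{\Gamma(k)\,j!}q^k(1-q)^j$ for the negative binomial distribution.

*In the steady state, the mean number of companies with $n=k+j$ divisions, $\log\bar A\in dy$ and $\log(\bar A/A)\in dz$ is exactly*

$$\frac{Jk}{m}\,e^{-\delta y}\,b_j(\mu,e^{-\theta y})\,\lambda n\,e^{-\lambda nz}\,dy\,dz,\qquad y,z>0. \tag{16}$$

*Among surviving companies of asset $a\to\infty$, the pair $(a^{-\theta}N,\,NR)$ converges in distribution to independent variables $(G,\xi)$. Here $G$ has the gamma density $G^{\mu-1}e^{-G}/\Gamma(\mu)$, and*

$$p_\xi(x)=\frac{e^{-|x|/\ell_\pm}}{\ell_++\ell_-}\qquad(\pm x>0). \tag{17}$$

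*The scaled growth rate $a^\theta R$ therefore converges in distribution to a tent with power law wings,*

$$p(x)=\frac{\mu}{\ell_++\ell_-}\left(1+\frac{|x|}{\ell_\pm}\right)^{-\mu-1}\qquad(\pm x>0). \tag{18}$$

*The width and the mean income satisfy*

$$\sigma(a)^2\sim\left[\frac{2m^2+v}{k(k-1)}-\frac{m^2}{k^2}\right]a^{-2\theta},\qquad \langle I|a\rangle\sim\frac{2m}{k}\,a^{\delta}. \tag{19}$$

*Profits, losses and the assets of failing companies all follow Zipf's law:*

$$Z_\pm(x)\sim\frac{2J}{\delta}\,\frac{\ell_\pm^2}{\ell_+^2-\ell_-^2}\,\frac1x,\qquad F(a>x)\sim\frac Jx . \tag{20}$$

Equations (19) and (20) contain Eqs.(3) and (4). In the variable $\mu x$, Eq.(18) tends to Eq.(17) as $k\to\infty$, and this becomes the symmetric tent of Eq.(2) as $m^2/v\to0$.

Next, define the volatility $\Sigma$ of a company as the standard deviation of $R$ given its state $(A,\bar A,N)$ and its survival. *As $a\to\infty$,*

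$$a^\theta\Sigma\to\frac{\sqrt{m^2+v}}{G},\qquad \langle\Sigma^p|a\rangle\sim(m^2+v)^{p/2}\frac{\Gamma(\mu-p)}{\Gamma(\mu)}\,a^{-p\theta},\qquad \frac R\Sigma\to\frac{\xi}{\sqrt{m^2+v}}, \tag{21}$$

*where the arrows denote convergence in distribution and $0<p<\mu$.* For $k>3$ these are properties (a), (b) and (c).

Finally, let $I$ and $I'$ be the incomes of two successive years. *For $u,u',w>0$ and $x\to\infty$, the mean number of companies with $I>ux$ and $I'>u'x$, and the distribution of the income ratio, satisfy*

$$Z(ux,u'x)\sim\frac{C_+P(\xi>0)}{(u+u')\,x},\qquad P\left(\frac{I'}{I}>w\,\Big|\,I>x,\ I'>0\right)\to\frac1{(1+w)^2}. \tag{22}$$

Large incomes thus show time reversal symmetry and a size-independent ratio, even though assets violate Gibrat's law.

We begin the proofs with Eq.(16). Draw the splitting process in advance as a function of $y$. Between two splitting levels $N=n$ is constant. There $X=\log A$ is a Brownian motion with drift $\alpha=m/n-v/2n^2$ and variance $s^2=v/n^2$, killed at rate $\gamma=m/n$.

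We use the Wiener–Hopf factorization for Brownian motion [23]. At the killing time, the maximum gain and the distance below the maximum are independent exponential variables. Their rates are, respectively, the positive root and the absolute value of the negative root of $s^2u^2/2+\alpha u=\gamma$. In our case

$$s^2u^2/2+\alpha u-\gamma=(u-1)\left(\frac{vu}{2n^2}+\frac mn\right),$$

so the rates are $1$ and $\lambda n$.

The mean time spent in a set equals the probability of being killed there divided by $\gamma$. Consider a company that starts at a splitting level $y_0$, where $z=0$. Before it reaches the next level $y_1$, it spends in $dy\,dz$ the mean time

$$\frac nm\,e^{-(y-y_0)}\,\lambda n\,e^{-\lambda nz}\,dy\,dz .$$

It reaches $y_1$ with probability $e^{-(y_1-y_0)}$, which does not depend on $n$. By the strong Markov property, the factors from successive levels multiply to $e^{-y}$.

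We now average over the splitting process, for which $P(N=k+j)=b_j(k,e^{-\theta y})$. The closings form an independent Poisson process of rate 1 in business time, so the mean number of closings in a set equals the mean time spent there. Summing over all past cohorts multiplies this by $J$. Equation (16) follows from the identity $(k+j)b_j(k,q)=(k/q)b_j(\mu,q)$. The total number of companies is $Jk/m\delta$, which is finite.

Next we condition on $A=a$, and put $q=a^{-\theta}$ and $y=\log a+z$. By Eq.(16), the probability of $n=k+j$ is proportional to $b_j(\mu,q)c_j$, where

$$c_j=\int_0^\infty\lambda n\,e^{-(\lambda n+\delta+\mu\theta)z}\left[\frac{1-qe^{-\theta z}}{1-q}\right]^jdz .$$

The bracket lies between $1$ and $\exp[\theta qz/(1-q)]$. For small $q$ this gives

$$\frac{\lambda n}{\lambda n+\delta+\mu\theta}\le c_j\le\frac{\lambda}{\lambda-\theta q/(1-q)} .$$

So the $c_j$ are bounded, and they tend to 1 as $q\to0$ and $n\to\infty$.

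Under $b_j(\mu,q)$ the variable $qn$ converges to $G$. Since $b_j(\mu,q)\le Cq^\mu(j+1)^{\mu-1}e^{-qj}$, the mean of $(qn)^{-p}$ stays bounded for every $p<\mu$. Uniform integrability then gives

$$a^{-\theta}N\to G,\qquad \langle(a^{-\theta}N)^{-p}|a\rangle\to\Gamma(\mu-p)/\Gamma(\mu)\quad(0<p<\mu). \tag{23}$$

We now follow one year from an arbitrary state with $N=n$, ignoring failure at first. Itô's formula gives

$$nR=\int_0^T\frac nN\left[\left(m-\frac v{2N}\right)d\tau+\sqrt v\,dB\right]. \tag{24}$$

The integrands are bounded because $N\ge n\ge k$. By the Burkholder–Davis–Gundy inequality, every moment of $n\max_{\tau\le T}|X(\tau)-X(0)|$ is bounded uniformly in the initial state.

Hence $y$ increases by more than $L/n$ with probability at most $C/L$. Over an interval of length $L/n$ the splitting process adds on average $n(e^{\theta L/n}-1)$ divisions, which is bounded in $n$. It follows that $N(T)/n\to1$ in probability. By Itô's isometry, $nR$ converges in mean square to $\xi=mT+\sqrt vB(T)$, uniformly in the initial $A$ and $\bar A$. The characteristic function of $\xi$ is

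$$\frac1{1-imu+vu^2/2}=\frac1{(1-i\ell_+u)(1+i\ell_-u)},$$

which is that of Eq.(17). Its mean is $m$ and its variance is $m^2+v$.

The probability of failure during the year is at most $m/n$, which is below $1/2$ and tends to 0. Conditioning on survival therefore preserves both the moment bounds and the limit. Because the convergence is uniform in the state, Eq.(23) gives the joint limit $(G,\xi)$ with independent components. Averaging $Gp_\xi(Gx)$ over $G$ gives Eq.(18).

The moments of $a^\theta R$ of order below $\mu$ are bounded, and $\mu>2$. Its variance therefore converges to that of $\xi/G$. With $\langle G^{-1}\rangle=1/k$ and $\langle G^{-2}\rangle=1/k(k-1)$, this is the first part of Eq.(19). Likewise $N\Sigma$ is bounded and tends to $\sqrt{m^2+v}$ as $N\to\infty$. Together with Eq.(23) this proves Eq.(21).

It remains to check the assumptions of the 3rd chapter. Ignoring failure, Eq.(14) gives $\langle A(\tau)^2\rangle\le A(0)^2e^{\beta\tau}$, and then

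$$n^2\langle(A(\tau)/A(0)-1)^2\rangle\le2(m^2\tau^2+v\tau)e^{\beta\tau}.$$

As $\beta<1$, the average over $T$ is finite, so $\langle r^2\rangle\le C/n^2$ in every state. This gives the second moment conditions and, with Eq.(23), the upper bound in Eq.(7).

For survivors $r=e^R-1$, so $a^\theta r\to V=\xi/G$ and $a^\theta g(a)\to m/k$. This gives the lower bound in Eq.(7) and the second part of Eq.(19).

Given the path, the probability of survival up to $\tau$ is $\exp(-\int_0^\tau m\,d\tau'/N)$. Its product with $A(\tau)$ is an exponential martingale with bounded integrand. The economy is therefore fair, with $E=J$. Equations (9) and (10), with $\langle\xi_\pm\rangle=\ell_\pm^2/(\ell_++\ell_-)$ and $m=\ell_+-\ell_-$, now give Eq.(20). As a check, the asset tail $(Jk/m\delta)x^{-\delta}$ predicted by Eq.(10) is also what Eq.(16) gives directly.

For Eq.(22) we apply Eq.(24) over two years. The pair $(I,I')/2a^\delta$ converges to $(\xi,\xi')/G$, where $\xi'$ is an independent copy of $\xi$. The last argument of the 3rd chapter applies unchanged, since its Chebyshev bound is needed only for $I$. It shows that $x$ times the numbers of companies in $\{I>ux,\ I'>u'x\}$ and in $\{I>x,\ I'>wI\}$ tend respectively to

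$$\frac{2J}{\delta m}\left\langle\min(\xi/u,\xi'/u')_+\right\rangle\qquad\text{and}\qquad\frac{2J}{\delta m}\left\langle\xi_+\mathbf 1\{\xi'>w\xi\}\right\rangle .$$

The second limit also holds for $w=0$. By Eq.(17) the two averages equal $\ell_+P(\xi>0)^2$ multiplied by $1/(u+u')$ and by $1/(1+w)^2$. This proves Eq.(22).

## 5 Discussions

The mechanism behind these results is simple. In a fair game a company reaches asset $a$ with probability of order $1/a$, as in Doob's maximal identity for martingales. It then stays near that size for a time of order $a/I$. The number of companies found there is of order $1/I$, and the relation between $I$ and $a$ cancels out. Income therefore keeps the exponent 1 for every $\theta$, while assets take the exponent $\delta$.

The exponent 0.886 measured for French total assets [24] is close to $\delta$, although that study did not resolve a size dependence of growth. Equation (8) also predicts a departure from Zipf's law in industries protected from failure. A departure was noted for regulated banks in [4].

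The balance between growth and failure was identified in [8] under Gibrat's law, and for deterministic growth the role of the ratio $h/g$ can be read from the formulas of [10]. Equations (8)–(10) need neither Gibrat's law nor a Markov dynamics. They also give the amplitudes and tie incomes to failures.

In the model, the idea that the number of divisions grows as a power of size goes back to [12]. Mixing over that number to obtain power law wings goes back to [13]. The closed form of Eq.(16) is possible because fairness makes the chance of reaching a given size independent of the splitting history.

The gain over granular models is seen in Eq.(21). In those models the tail exponent of volatility is tied to $1/(1-\theta)\approx1.2$, all moments of higher order share one scaling exponent, and rescaled growth is predicted to be Gaussian [19]. Here the limiting volatility law is exactly inverse gamma, with any exponent $\mu>2$ independently of $\theta$. The $p$-th moment has exponent $p\theta$ for $p<\mu$, and rescaled growth remains non-Gaussian at infinite size.

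The theory has limits. The value $\theta\approx0.15$ is a parameter, and fairness and the exponential business time are postulates. Equation (2) is recovered as a limiting case of Eq.(18). The findings of [19] concern sales and those of [20] concern debts, so the comparison treats these as measures of size, and we have fitted no data. Two finer shapes are not reproduced: the rounded centre and stretched tails of rescaled growth in [19], and the cusp of the income ratio in [21].

The relations in Eq.(8) and the sum rule $C_+-C_-=2E/\delta$ do not depend on these details of the model. They can be tested on any company database that records entries and failures.
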